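\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{Vol}

\title[Riccati pairs with sharp remainders]{Riccati pairs with sharp remainders\\ on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaj\'ant\'o, Krist\'aly, Peter and Zhao showed that a solution of a Riccati-type differential inequality yields a Hardy inequality on a Riemannian manifold. We prove that, for $p=2$ on Cartan--Hadamard manifolds, \emph{two} solutions yield the same inequality with a critical Sobolev remainder. Its weight is a power of their difference, and its constant is the sharp Euclidean one. The main tool is a sharp weighted isoperimetric inequality, which we deduce from the Laplace comparison and the recently proved Cartan--Hadamard conjecture. For all $1<p<n$ it gives Hardy--Sobolev inequalities with nonincreasing radial weights, including sharp Caffarelli--Kohn--Nirenberg inequalities. We also extend Riccati pairs to functions of sets, and use this to prove the Brezis--V\'azquez inequality with its sharp volume term on Cartan--Hadamard manifolds.
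\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The best constant in Hardy's inequality is never attained, which leaves room for remainder terms. Two kinds of remainder are classical. For $u\in C_0^\infty(\Omega)$, $q>2$ and suitable potentials $W$ and $V$, they read
\begin{align}
\int_\Omega|\nabla u|^2-\int_\Omega Wu^2&\ge\Big(\int_\Omega V|u|^q\Big)^{2/q},\tag{\bf HS}\label{HS}\\
\int_\Omega|\nabla u|^2-\int_\Omega Wu^2&\ge C\vol(\Omega)^{-2/n}\int_\Omega u^2.\tag{\bf BV}\label{BV}
\end{align}
In $\R^n$, sharp forms of \eqref{HS} with inverse-square potentials are due to Lieb \cite{Lieb}, Chou and Chu \cite{CC}, Terracini \cite{Te}, Adimurthi, Filippas and Tertikas \cite{AFT}, and Zographopoulos \cite{Zo}. The sharp form of \eqref{BV} is due to Brezis and V\'azquez \cite{BV}.

On manifolds, Hardy inequalities have been studied since Carron \cite{Ca}, more recently through the Bessel pairs of Ghoussoub and Moradifam \cite{GM}; see Flynn, Lam, Lu and Mazumdar \cite{FLLM}. Our starting point is the criterion of Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ}. Let $\Omega$ be an open subset of an $n$-dimensional Riemannian manifold $(M,g)$, let $0<R\le\infty$, and let $\rho\colon\Omega\to(0,R)$ be locally Lipschitz with $|\nabla_g\rho|=1$ a.e. Put $p'=p/(p-1)$. Two continuous functions $L,W\ge0$ on $(0,R)$ form a \emph{Riccati pair} if $\Delta_g\rho\ge L(\rho)$ in the sense of distributions and some $C^1$ function $G\ge0$, called \emph{admissible}, satisfies
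\begin{equation}\label{ric}
G'+LG-(p-1)G^{p'}\ge W\quad\text{on }(0,R).
\end{equation}
In that case \cite[Theorem 1.2]{KKPZ} gives
\begin{equation}\label{kkpz}
\int_\Omega|\nabla_gu|^p\diff v_g\ge\int_\Omega W(\rho)|u|^p\diff v_g,\qquad\forall u\in C_0^\infty(\Omega).
\end{equation}

The proof of \eqref{kkpz} uses only the derivative of $u$ in the direction $\nabla_g\rho$, so it cannot produce \eqref{HS} or \eqref{BV}. The Euclidean proofs of these rely on Schwarz symmetrization, which increases the Hardy term. On a Cartan--Hadamard manifold balls are larger than in $\R^n$, and symmetrization may \emph{decrease} that term. This is the obstacle noted in \cite[Remark 4.4]{KKPZ}. It persists although the Cartan--Hadamard conjecture is now proved (see Theorem \ref{CH}), and with it the sharp unweighted Sobolev inequality (see Hebey \cite{He}).

We overcome the obstacle under the following assumptions, where $\omega_n$ is the volume of the Euclidean unit ball:
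\begin{itemize}
\item[\bf(A1)] $\Delta_g\rho\ge L(\rho)$ in the sense of distributions, with $L(t)=(n-1)/t$;
\item[\bf(A2)] $\mathcal H^{n-1}(\partial E)\ge n\omega_n^{1/n}\vol_g(E)^{1-1/n}$ for every smooth open set $E\Subset\Omega$.
\end{itemize}
Both hold if $M$ is a Cartan--Hadamard manifold, $\rho=d_{x_0}$ is the distance from a point, and $x_0\notin\Omega$. Unless stated otherwise, $L(t)=(n-1)/t$ from now on.

For $1<p<n$, $0\le s\le p$ and $0\le\Lambda<(\frac{n-p}p)^p$, put $q=\frac{p(n-s)}{n-p}$. Let $S_{p,s}(\Lambda)>0$ be the best constant in the Euclidean inequality
\begin{equation}\label{euc}
\int_{\R^n}|\nabla f|^p\diff x-\Lambda\int_{\R^n}\frac{|f|^p}{|x|^p}\diff x\ge S_{p,s}(\Lambda)\Big(\int_{\R^n}\frac{|f|^q}{|x|^s}\diff x\Big)^{p/q},\qquad f\in D^{1,p}(\R^n),
\end{equation}
and let $S_{p,s}=S_{p,s}(0)$. Thus $S_{p,0}$ is the Sobolev constant and $S_{p,p}$ is the Hardy constant. Our first main result is the following (for a weighted version, see Theorem \ref{two}).

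\begin{theorem}\label{main1}
Assume {\bf(A1)} and {\bf(A2)}, with $n\ge3$ and $p=2$. Let $G_1$ and $G_2$ be admissible for a Riccati pair $(L,W)$ on $(0,R)$, and put
\[
\Theta(t)=\frac{t\,|G_2(t)-G_1(t)|}{n-2}.
\]
If $R<\infty$, assume also one of the following:
\begin{itemize}
\item[\rm(a)] $G_1(t),G_2(t)\le(n-2)/t$ on $(0,R)$;
\item[\rm(b)] $G_1$ and $G_2$ satisfy \eqref{ric} with equality, and $\Theta\le1$.
\end{itemize}
Then for every $s\in[0,2]$ and $u\in C_0^\infty(\Omega)$, with $q=\frac{2(n-s)}{n-2}$, one has
\begin{equation}\label{eq:main1}
\int_\Omega|\nabla_gu|^2\diff v_g\ge\int_\Omega W(\rho)u^2\diff v_g+S_{2,s}\Big(\int_\Omega\Theta(\rho)^{1+\frac q2}\frac{|u|^q}{\rho^s}\diff v_g\Big)^{2/q}.
\end{equation}
\end{theorem}

For $G_1=G_2$ we are back to \eqref{kkpz}. For $s=2$ the remainder is the Hardy weight $(G_2-G_1)^2/4$ of Devyver, Fraas and Pinchover \cite{DFP}. The new cases are $s<2$, up to the critical exponent $q=2n/(n-2)$. The constant $S_{2,s}$ is sharp, and for $R=\infty$ a second admissible function exists whenever any remainder is possible in $\R^n$; see Remark \ref{sharp}.

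As an illustration, let $X(t)=1/\log(D/t)$. Both $\frac{n-2}{2t}$ and $\frac{n-2}{2t}+\frac{X(t)}t$ solve the Riccati equation for the critical Hardy potential. Hence the inequality of \cite{AFT} holds on every Cartan--Hadamard manifold, with its sharp constant $(n-2)^{-2(n-1)/n}S_{2,0}$.

Our second result covers all $p\in(1,n)$.

\begin{theorem}\label{main2}
Assume {\bf(A1)} and {\bf(A2)}, and let $1<p<n$. Let $w\colon(0,\infty)\to(0,\infty)$ be continuous and nonincreasing, and suppose that $k(t)=(w(t)t^{n-1})^{-1/(p-1)}$ is integrable at infinity. Put
\[
\Theta(t)=\frac{p-1}{n-p}\cdot\frac{t\,k(t)}{\int_t^\infty k(\xi)\diff\xi}.
\]
Then for $s,q,\Lambda$ as in \eqref{euc} and every $u\in C_0^\infty(\Omega)$ one has
\begin{equation}\label{eq:main2}
\int_\Omega w|\nabla_gu|^p\diff v_g\ge\Lambda\int_\Omega w\,\Theta^p\frac{|u|^p}{\rho^p}\diff v_g+S_{p,s}(\Lambda)\Big(\int_\Omega w^{\frac qp}\,\Theta^{1+\frac q{p'}}\frac{|u|^q}{\rho^s}\diff v_g\Big)^{p/q},
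\end{equation}
where $w$ and $\Theta$ are evaluated at $\rho$.
\end{theorem}

In $\R^n$, both theorems follow from \eqref{euc} by a radial change of variables, a device used in \cite{CC,AFT,Zo} and by Horiuchi \cite{Ho}. On a manifold, such a change of variables distorts the metric in an uncontrolled way. We replace it by a weighted isoperimetric inequality (Theorem \ref{iso}).

For \eqref{BV}, we replace the function $G$ in \eqref{ric} by a function of sets. This gives an inequality that contains \eqref{kkpz} for all $p$ and $L$ (Theorem \ref{sets}), and it leads to our third result. Let $j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{main3}
Let $(M,g)$ be a Cartan--Hadamard manifold of dimension $n\ge3$, let $x_0\in M$, and let $\Omega\subset M$ be open with finite volume. For every $\nu\in[0,\frac{n-3}2]$ and $u\in C_0^\infty(\Omega)$ one has
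\begin{equation}\label{eq:main3}
\int_\Omega|\nabla_gu|^2\diff v_g\ge\Big(\frac{(n-2)^2}4-\nu^2\Big)\int_\Omega\frac{u^2}{d_{x_0}^2}\diff v_g+j_{\nu,1}^2\Big(\frac{\omega_n}{\vol_g(\Omega)}\Big)^{2/n}\int_\Omega u^2\diff v_g.
\end{equation}
The constant $j_{\nu,1}^2$ is sharp on every such manifold.
\end{theorem}

The case $\nu=0$ is exactly the Brezis--V\'azquez inequality. The earlier versions in nonpositive curvature, \cite{FLLM} and \cite[Theorem 4.6]{KKPZ}, involve $\sup_\Omega d_{x_0}$ in place of the volume. For nonnegative curvature, where symmetrization does apply, see Krist\'aly and Szak\'al \cite{KS}.

The paper is organized as follows. Section \ref{s2} collects the geometric input. Section \ref{s3} proves the abstract results, including Theorems \ref{main1} and \ref{main2}. The applications to Cartan--Hadamard manifolds are:
\begin{itemize}
\item in \S\ref{s41}, sharp Sobolev remainders for inverse-square potentials;
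\item in \S\ref{s42}, the proof of Theorem \ref{main3};
\item in \S\ref{s5}, sharp Caffarelli--Kohn--Nirenberg inequalities.
\end{itemize}

Some cases are left open. We obtain the sharp remainder for an \emph{arbitrary} potential $W$ only when $p=2$ and $L(t)=(n-1)/t$, so a negative upper curvature bound is not exploited. We also do not prove \eqref{eq:main3} for $\frac{n-3}2<\nu<\frac{n-2}2$; the endpoint $\nu=\frac{n-2}2$ is the Faber--Krahn inequality.

\section{Preliminaries}\label{s2}

A \emph{regular set} is a nonempty open set $E\Subset\Omega$ with smooth boundary. In the proofs we use the normalized measures
\[
\diff\mu=\frac{\diff v_g}{n\omega_n},\qquad\diff\sigma=\frac{\diff\mathcal H^{n-1}}{n\omega_n}.
\]
A Euclidean ball of radius $\ell$ then has volume $\ell^n/n$ and perimeter $\ell^{n-1}$, and {\bf(A2)} reads
\begin{equation}\label{A2}
n\mu(E)\le\sigma(\partial E)^{\frac n{n-1}}.
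\end{equation}
As usual, {\bf(A2)} implies the sharp $L^1$-Sobolev inequality for functions of bounded variation with compact support in $\Omega$.

A Cartan--Hadamard manifold is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. On such a manifold, {\bf(A1)} for $\rho=d_{x_0}$ is the Laplace comparison theorem, and {\bf(A2)} is the following result.

\begin{theorem}\label{CH}
Every bounded smooth open subset $E$ of an $n$-dimensional Cartan--Hadamard manifold satisfies $\mathcal H^{n-1}(\partial E)\ge n\omega_n^{1/n}\vol_g(E)^{1-1/n}$.
\end{theorem}

For $n=2,3,4$ this is due to Weil \cite{We}, Kleiner \cite{Kl} and Croke \cite{Cr}, respectively. The higher dimensions were settled in preprints of 2026: by Chen, Ghomi and Wang \cite[Theorem 1.1]{CGW} for $n\le9$, and by OpenAI \cite[Theorem 1.1]{OAI} for all $n$. See also Agnoletto, Da Silva, Nardulli and Resende \cite[Theorem 1.1]{ADNR}. We use Theorem \ref{CH} only to verify {\bf(A2)}.

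\begin{lemma}\label{div}
Suppose that $\Delta_g\rho\ge L(\rho)$ for a continuous function $L$. If $G\ge0$ is locally Lipschitz and $E$ is regular, then
\[
\int_E(G'+LG)(\rho)\diff\mu\le\int_{\partial E}G(\rho)\diff\sigma.
\]
\end{lemma}

\begin{proof}
Let $\zeta_j=\min\{1,j\operatorname{dist}(\cdot,M\setminus E)\}$. Testing the assumption with $\zeta_jG(\rho)$ gives $\int\zeta_j(G'+LG)(\rho)\diff\mu\le\int G(\rho)|\nabla_g\zeta_j|\diff\mu$. Let $j\to\infty$.
\end{proof}

\begin{lemma}\label{sign}
Let $n\ge3$, and let $G\in C^1(0,R)$ satisfy $G'+\frac{n-1}tG\ge G^2$. Then $G\ge0$. If $R=\infty$, then also $G(t)\le(n-2)/t$.
\end{lemma}

\begin{proof}
The function $Z=t^{n-1}G$ is nondecreasing, and $(-1/Z)'\ge t^{1-n}$ wherever $Z\ne0$. If $Z(t)<0$, integration over $(0,t)$ gives $-1/Z(t)=\infty$, which is absurd. If $Z(t)>0$ and $R=\infty$, integration over $(t,\infty)$ gives $1/Z(t)\ge t^{2-n}/(n-2)$.
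\end{proof}

For $0\ne u\in C_0^\infty(\Omega)$ we write $T=\max|u|$ and $E_\tau=\{|u|>\tau\}$. By Sard's theorem, for a.e.\ $\tau\in(0,T)$ the set $E_\tau$ is regular and $\nabla_gu\ne0$ on $\partial E_\tau$. For continuous $f\ge0$, the coarea formula gives
\begin{equation}\label{coarea}
-\frac{\diff}{\diff\tau}\int_{E_\tau}f\diff\mu\ge\int_{\partial E_\tau}\frac f{|\nabla_gu|}\diff\sigma\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}

\section{Proof of main results}\label{s3}

In \S\S\ref{s31}--\ref{s33} we assume {\bf(A1)} and {\bf(A2)}, and $\rho$ takes values in an open interval $J\subseteq(0,\infty)$. A positive function $r\in C^1(J)$ is called a \emph{contraction} if
\[
0<\Theta(t):=\frac{t\,r'(t)}{r(t)}\le1,\qquad\forall t\in J.
\]
Then $r$ is increasing and $\eta(t):=r(t)/t$ is nonincreasing. In integrals over subsets of $\Omega$, functions of $t$ are evaluated at $\rho$.

\subsection{A weighted isoperimetric inequality}\label{s31}

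For power weights in $\R^n$, the next result can be found in Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{Al}.

\begin{theorem}\label{iso}
Let $r$ be a contraction and $E$ a regular set. Define $\ell>0$ by $\ell^{n-1}=\int_{\partial E}\eta^{n-1}\diff\sigma$. Then
\begin{equation}\label{eq:iso}
\int_Er^{-\beta}\eta^{n-1}r'\diff\mu\le\frac{\ell^{n-\beta}}{n-\beta},\qquad\forall\beta\in[0,1].
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a relative inequality.} Choose $t_0,t_1\in J$ with $t_0<\rho<t_1$ on $\overline E$, and put
\[
V(t)=\mu(E\cap\{\rho\le t\}),\qquad P(t)=\sigma(\partial E\cap\{\rho\le t\}),\qquad Y=P+V'.
\]
By the coarea formula, $V$ is absolutely continuous. Fix a point $t\in(t_0,t_1)$ where $V$ is differentiable. Let $\zeta_\varepsilon$ equal $1$ on $(0,t]$, vanish on $[t+\varepsilon,\infty)$, and be affine in between.

Apply the $L^1$-Sobolev inequality to $\mathbf 1_E\,\zeta_\varepsilon(\rho)$. Then apply Lemma \ref{div} with $G(\xi)=\xi\zeta_\varepsilon(\xi)$, and again with $G(\xi)=\xi^{1-n}(1-\zeta_\varepsilon(\xi))$. As $\varepsilon\to0$ we obtain, respectively,
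\begin{equation}\label{three}
nV(t)\le Y(t)^{\frac n{n-1}},\qquad nV(t)\le tY(t),\qquad V'(t)\le\int_{\partial E\cap\{\rho>t\}}\Big(\frac t\rho\Big)^{n-1}\diff\sigma.
\end{equation}
The first two inequalities give $nV\le\min\{t,Y^{\frac1{n-1}}\}(P+V')$. Hence
\begin{equation}\label{rel}
nV-tV'\le Y^{\frac1{n-1}}P\qquad\text{a.e. on }(t_0,t_1).
\end{equation}

\emph{Step 2: the case $\beta=0$.} Define
\[
N(t)=\int_{\partial E}\eta(\max\{\rho,t\})^{n-1}\diff\sigma.
\]
This function is Lipschitz on $[t_0,t_1]$, with $N(t_0)=\ell^{n-1}$ and $N'=(n-1)\eta^{n-2}\eta'P$ a.e. Since $r$ increases, $\eta(\rho)\ge\eta(t)\,t/\rho$ whenever $\rho>t$. The third inequality in \eqref{three} therefore gives $N\ge\eta^{n-1}Y$. Since $\eta'\le0$, it follows from \eqref{rel} that
\[
-n\eta^{n-1}\eta'\,(nV-tV')\le-n\eta^{n-2}\eta'P\,N^{\frac1{n-1}}=-\big(N^{\frac n{n-1}}\big)'.
\]
Moreover, $n\eta(t_1)^nV(t_1)\le N(t_1)^{\frac n{n-1}}$ by \eqref{A2}. Using $r'=\eta+t\eta'$ and integrating by parts, we conclude that
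\[
n\int_E\eta^{n-1}r'\diff\mu=n\eta(t_1)^nV(t_1)-\int_{t_0}^{t_1}n\eta^{n-1}\eta'\,(nV-tV')\diff t\le N(t_0)^{\frac n{n-1}}=\ell^n.
\]

\emph{Step 3: the case $0<\beta\le1$.} Put
\[
\lambda=\frac{n(1-\beta)}{n-\beta}\,\ell^{-\beta},\qquad h(\xi)=\Big(\frac{\xi^{1-\beta}}{n-\beta}-\frac{\lambda\xi}n\Big)_+.
\]
Then $h\le h(\ell)=\frac\beta{n-\beta}\ell^{1-\beta}$. Also $h'+\frac{n-1}\xi h\ge\xi^{-\beta}-\lambda$ a.e., because equality holds where $h>0$ and the right side is nonpositive where $h=0$. For $G=\eta^{n-1}h(r)$ we thus have
\[
G'+LG=t^{1-n}\big(r^{n-1}h(r)\big)'\ge(r^{-\beta}-\lambda)\,\eta^{n-1}r'.
\]
By Lemma \ref{div} and Step 2, the left side of \eqref{eq:iso} is at most $h(\ell)\ell^{n-1}+\lambda\ell^n/n=\ell^{n-\beta}/(n-\beta)$.
\end{proof}

\subsection{Symmetrization}\label{s32}

Fix $1<p<n$ and a contraction $r$. For $0\le s\le p$ and $q=\frac{p(n-s)}{n-p}$, put
\begin{equation}\label{weights}
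w_r=\eta^{n-1}(r')^{1-p}=\eta^{n-p}\Theta^{1-p},\qquad m_s=r^{-s}\eta^{n-1}r'=t^{-s}w_r^{q/p}\Theta^{1+q/p'}.
\end{equation}
The following rearrangement preserves the flux through each level set instead of its volume, an idea that goes back to Maz'ya \cite[Chapter 2]{Ma}. One rearrangement serves for all $s$ at once.

\begin{theorem}\label{sym}
For every $0\ne u\in C_0^\infty(\Omega)$ there is a radially nonincreasing function $u^\sharp\in D^{1,p}(\R^n)$ such that, for all $s\in[0,p]$ and $\tau>0$,
\[
\int_{\R^n}|\nabla u^\sharp|^p\diff x=\int_\Omega w_r|\nabla_gu|^p\diff v_g,\qquad\int_{\{u^\sharp>\tau\}}\frac{\diff x}{|x|^s}\ge\int_{\{|u|>\tau\}}m_s\diff v_g.
\]
Consequently,
\begin{equation}\label{wsob}
\int_\Omega w_r|\nabla_gu|^p\diff v_g\ge\Lambda\int_\Omega m_p|u|^p\diff v_g+S_{p,s}(\Lambda)\Big(\int_\Omega m_s|u|^q\diff v_g\Big)^{p/q}.
\end{equation}
\end{theorem}

\begin{proof}
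Fix $s$. For $0<\tau<T$, define $\ell_s(\tau)$ by $\int_{E_\tau}m_s\diff\mu=\ell_s(\tau)^{n-s}/(n-s)$. Let $\alpha=1-\frac s{p'(n-1)}\in(0,1]$, and define $\beta$ by $\alpha(n-\beta)=n-s$. Then $\beta\ge0$ because $p<n$, and $\beta\le1$ because $s\le p$.

The function $r^\alpha$ is again a contraction. For it, the boundary weight in Theorem \ref{iso} is $\eta^{n-1}r^{-s/p'}=w_r^{1/p}m_s^{1/p'}$, and the volume weight is $\alpha m_s$. Hence, for a.e.\ $\tau$,
\[
\ell_s^{\,n-1-s/p'}\le\int_{\partial E_\tau}w_r^{1/p}m_s^{1/p'}\diff\sigma.
\]
Let $\Phi(\tau)=\int_{\partial E_\tau}w_r|\nabla_gu|^{p-1}\diff\sigma$, which is finite and positive for a.e.\ $\tau\in(0,T)$. By H\"older's inequality and \eqref{coarea}, the right side above is at most $\Phi^{1/p}(-\ell_s^{\,n-1-s}\ell_s')^{1/p'}$. Therefore $\ell_s^{\,n-1}\le\Phi\,|\ell_s'|^{p-1}$. With $\gamma=\frac{n-p}{p-1}$, this reads $(\ell_s^{-\gamma})'\ge\gamma\Phi^{-1/(p-1)}$. Since $\ell_s^{-\gamma}$ is positive and nondecreasing,
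\[
\ell_s(\tau)^{-\gamma}\ge\gamma\int_0^\tau\Phi^{-1/(p-1)}=:\ell(\tau)^{-\gamma},\qquad0<\tau<T.
\]

The function $\ell$ does not depend on $s$. It is locally absolutely continuous, with $\ell'<0$ a.e.\ and $\ell(0+)=\infty$, so its inverse is locally absolutely continuous too. Let $u^\sharp$ be the radial function with maximum $T$ whose superlevel sets are the balls $\{|x|<\ell(\tau)\}$. The comparison of superlevel sets is the inequality $\ell_s\le\ell$. Moreover, $u^\sharp$ vanishes at infinity, and
\[
\frac1{n\omega_n}\int_{\R^n}|\nabla u^\sharp|^p\diff x=\int_0^T\ell^{n-1}|\ell'|^{1-p}\diff\tau=\int_0^T\Phi\diff\tau=\int_\Omega w_r|\nabla_gu|^p\diff\mu.
\]
Finally, \eqref{wsob} follows from \eqref{euc} for $u^\sharp$ and the layer cake formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Define $r$ by $r(t)^{-\gamma}=\gamma\int_t^\infty k$, where $\gamma=\frac{n-p}{p-1}$. Then $r^{-\gamma-1}r'=k$. Hence $w_r=w$, and $tr'/r$ is the function $\Theta$ of the statement. Since $w$ is nonincreasing, $\gamma\int_t^\infty k\ge t\,k(t)$, that is, $\Theta\le1$. So $r$ is a contraction, and by \eqref{weights} inequality \eqref{wsob} is \eqref{eq:main2}.
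\end{proof}

\subsection{Two solutions of the Riccati equation}\label{s33}

\begin{theorem}\label{two}
Let $n\ge3$, let $w\in C^1(J)$ be positive, and let $W\in C(J)$. Suppose that $0\le G_1\le G_2$ are solutions of
\[
G'+\Big(\frac{w'}w+L\Big)G-G^2=W\quad\text{on }J,
\]
and that $\Theta:=t(G_2-G_1)/(n-2)\le1$. Then for every $s\in[0,2]$ and $u\in C_0^\infty(\Omega)$,
\[
\int_\Omega w|\nabla_gu|^2\diff v_g\ge\int_\Omega wWu^2\diff v_g+S_{2,s}\Big(\int_\Omega w^{\frac q2}\Theta^{1+\frac q2}\frac{|u|^q}{\rho^s}\diff v_g\Big)^{2/q}.
\]
\end{theorem}

\begin{proof}
Expand the square below and test {\bf(A1)} with $wG_1u^2\ge0$, as in \cite{KKPZ,FLLM}. This gives
\begin{equation}\label{square}
\int_\Omega w\,|\nabla_gu+G_1u\nabla_g\rho|^2\diff v_g\le\int_\Omega w\big(|\nabla_gu|^2-Wu^2\big)\diff v_g.
\end{equation}
If $G_1\equiv G_2$, we are done. Otherwise $G_2-G_1>0$ throughout $J$, by uniqueness for the Riccati equation, and $r=\exp\int\Theta\,\frac{\diff t}t$ is a contraction. Subtracting the two equations gives
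\[
\big(\log(G_2-G_1)\big)'=G_1+G_2-L-\frac{w'}w.
\]
For $p=2$ we have $w_r=(n-2)r^{n-2}t^{1-n}/(G_2-G_1)$, and therefore $w_r'/w_r=w'/w-2G_1$. Thus $y=(w_r/w)^{1/2}$ satisfies $y'=-G_1y$.

With $z=u/y(\rho)$, the left side of \eqref{square} equals $\int_\Omega w_r|\nabla_gz|^2\diff v_g$. By density, \eqref{wsob} with $\Lambda=0$ applies to the compactly supported Lipschitz function $z$. By \eqref{weights}, $m_s|z|^q=\rho^{-s}w^{q/2}\Theta^{1+q/2}|u|^q$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In case (b), the two solutions are ordered, and Theorem \ref{two} applies with $w\equiv1$. If $R=\infty$, then (a) holds by Lemma \ref{sign}. So assume (a), and choose $0<t_0<t_1<R$ with $t_0<\rho<t_1$ on the support of $u$.

Let $G_-$ and $G_+$ solve $G'+LG-G^2=W$, with $G_-(t_0)=0$ and $G_+(t_1)=(n-2)/t_1$. The functions $G_i$ are supersolutions of this equation. Since $W\ge0$, the functions $0$ and $(n-2)/t$ are subsolutions. We compare forward from $t_0$ for $G_-$, and backward from $t_1$ for $G_+$. This shows that both exist on $[t_0,t_1]$ and that
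\[
0\le G_-\le G_i\le G_+\le\frac{n-2}t,\qquad i=1,2.
\]
Hence $\Theta\le t(G_+-G_-)/(n-2)\le1$. It remains to apply Theorem \ref{two} to $G_\pm$ on $\Omega\cap\{t_0<\rho<t_1\}$.
\end{proof}

\begin{remark}\label{sharp}
(a) Let $\Omega=\{x\in\R^n:|x|\in J\}$ and $\rho=|x|$, and suppose that $\int_J\Theta\,\frac{\diff t}t=\infty$. Then $S_{2,s}$ is sharp in Theorem \ref{two}. Indeed, \eqref{square} is now an equality, and for $u=y\,f(r)$ the asserted inequality becomes \eqref{euc} for $f(|x|)$. Every $f\in C_0^\infty(0,\infty)$ has a dilate supported in $r(J)$, and by Schwarz symmetrization and density such functions determine the constant in \eqref{euc}. The test functions $u=f(r)$ show likewise that \eqref{eq:main2} is sharp in $\R^n$.

(b) Let $M$ be any Cartan--Hadamard manifold, let $\Omega$ be a punctured neighborhood of $x_0$, and let $\rho=d_{x_0}$ and $w\equiv1$. Suppose that $r(0+)=0$, and that $tG_1$ and $t/\Theta$ are bounded near $0$. Then $S_{2,s}$ is again sharp. To see this, take $u=y\,f(r/\varepsilon)$ and let $\varepsilon\to0$. The supports shrink to $x_0$, where the volume density tends to $1$, and the left side of \eqref{square} has order $\varepsilon^{n-2}$. Since $\Delta_g\rho-L(\rho)=O(\rho)$ and $y^2t^{n-1}=r^{n-2}t/\Theta$, the loss in \eqref{square} is
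\[
\int G_1\,(\Delta_g\rho-L)\,u^2\diff v_g\le C\int u^2\diff v_g=o(\varepsilon^{n-2}).
\]

(c) For $s=0$ the bound $\Theta\le1$ is necessary in \eqref{eq:main1}, as one sees by concentrating $u$ at a point where $\Theta(\rho)>1$.

(d) Let $R=\infty$, and suppose that $G$ is the only admissible function. The solutions $G_-$ from the last proof increase, as $t_0\to0$, to an admissible solution, so $G$ solves the Riccati equation. Put $y=\exp(-\int G)$. Then $\int y^{-2}t^{1-n}\diff t$ diverges at both $0$ and $\infty$, since otherwise reduction of order and Lemma \ref{sign} would give a second admissible function. Hence there are cutoffs $z_j\to1$ with $\int_0^\infty y^2(z_j')^2t^{n-1}\diff t\to0$. The test functions $yz_j$ show that no remainder of the form \eqref{HS} is possible in $\R^n$.
\end{remark}

\subsection{A Riccati inequality for sets}

The next result needs neither {\bf(A1)} nor {\bf(A2)}. Its proof is related to the level-set method of Bossel \cite{Bo} and Daners \cite{Da}.

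\begin{theorem}\label{sets}
Let $p>1$, and let $U,f_0,\dots,f_k\ge0$ be continuous on $\Omega$. For a regular set $E$, put $\chi(E)=(\int_Ef_i\diff\mu)_{i=0}^k$. Let $\psi\ge0$ be a $C^1$ function, nondecreasing in each variable, on a product of intervals containing every $\chi(E)$. Put
\[
\phi_E=\Big(\sum_{i=0}^k\partial_i\psi(\chi(E))\,f_i\Big)^{1/p'},
\]
and assume that for every regular set $E$,
\begin{equation}\label{setric}
\int_{\partial E}\phi_E\diff\sigma\ge(p-1)\,\psi(\chi(E))+\int_EU\diff\mu.
\end{equation}
Then $\int_\Omega|\nabla_gu|^p\diff v_g\ge\int_\Omega U|u|^p\diff v_g$ for every $u\in C_0^\infty(\Omega)$.
\end{theorem}

\begin{proof}
The function $\Psi(\tau)=\psi(\chi(E_\tau))$ is bounded, nonnegative and nonincreasing on $(0,T)$. For a.e.\ $\tau$, write $\phi=\phi_{E_\tau}$. By \eqref{coarea}, $-\Psi'(\tau)\ge\int_{\partial E_\tau}\phi^{p'}|\nabla_gu|^{-1}\diff\sigma$. Young's inequality gives
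\[
|\nabla_gu|^p\ge p\tau^{p-1}\phi\,|\nabla_gu|-(p-1)\tau^p\phi^{p'}.
\]
Divide by $|\nabla_gu|$, integrate over $\partial E_\tau$, and use \eqref{setric}:
\[
\int_{\partial E_\tau}|\nabla_gu|^{p-1}\diff\sigma\ge p\tau^{p-1}\int_{E_\tau}U\diff\mu+(p-1)\big(p\tau^{p-1}\Psi+\tau^p\Psi'\big).
\]
Now integrate over $(0,T)$. The last term has nonnegative integral, by Fubini's theorem and the inequality $\int_\tau^T(-\Psi')\le\Psi(\tau)$.
\end{proof}

\begin{remark}
Take $k=0$, $f_0=G(\rho)^{p'}$, $U=W(\rho)$ and $\psi(x)=x$ on $[0,\infty)$. Then \eqref{setric} follows from \eqref{ric} and Lemma \ref{div}, for any $L$. So \eqref{kkpz} is the case of Theorem \ref{sets} in which $\psi$ is linear.
\end{remark}

\section{Applications I: Hardy inequalities with sharp remainders}

In this section $(M,g)$ is a Cartan--Hadamard manifold of dimension $n\ge3$, and $\rho=d_{x_0}$. It suffices to prove each inequality for functions vanishing near $x_0$. The general case follows by cutting off at scale $\varepsilon$, which changes the energy by $O(\varepsilon^{n-2})$.

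\subsection{Sobolev remainders}\label{s41}

\begin{corollary}
Let $0\le s\le2$ and $q=\frac{2(n-s)}{n-2}$.
\begin{itemize}
\item[\rm(i)] If $0<\nu\le\frac{n-2}2$, then for every $u\in C_0^\infty(M)$,
\[
\int_M\Big[|\nabla_gu|^2-\Big(\frac{(n-2)^2}4-\nu^2\Big)\frac{u^2}{\rho^2}\Big]\diff v_g\ge\Big(\frac{2\nu}{n-2}\Big)^{1+\frac2q}S_{2,s}\Big(\int_M\frac{|u|^q}{\rho^s}\diff v_g\Big)^{2/q}.
\]
\item[\rm(ii)] Let $D>0$, $X(t)=1/\log(D/t)$ and $B=\{\rho<De^{-1/(n-2)}\}$. Then for every $u\in C_0^\infty(B)$,
\[
\int_B\Big[|\nabla_gu|^2-\frac{(n-2)^2}4\frac{u^2}{\rho^2}\Big]\diff v_g\ge\frac{S_{2,s}}{(n-2)^{1+\frac2q}}\Big(\int_BX(\rho)^{1+\frac q2}\frac{|u|^q}{\rho^s}\diff v_g\Big)^{2/q}.
\]
\end{itemize}
Both constants are sharp on every Cartan--Hadamard manifold.
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{main1} with $G_{1,2}=(\frac{n-2}2\mp\nu)/t$, so that $\Theta=\frac{2\nu}{n-2}$. For (ii), take $G_1=\frac{n-2}{2t}$ and $G_2=G_1+X/t$. Since $X'=X^2/t$, both solve the Riccati equation with $W=\frac{(n-2)^2}{4t^2}$, and $\Theta=X/(n-2)\le1$ on $B$. Sharpness follows from Remark \ref{sharp}(b), with $r=t^{2\nu/(n-2)}$ and $r=X^{1/(n-2)}$, respectively.
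\end{proof}

\subsection{The Brezis--V\'azquez inequality}\label{s42}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $x_0\notin\Omega$. Write $\vol_g(\Omega)=\omega_nD^n$, and put
\[
\lambda=\frac{j_{\nu,1}^2}{D^2},\qquad b=\frac{n-2}2-\nu,\qquad N=n-2b=2+2\nu.
\]
By assumption, $2\le N\le n-1$. We apply Theorem \ref{sets} with $p=2$, with $U=b(n-2-b)\rho^{-2}+\lambda$, and with $f_i=\rho^{-i}$ for $i=0,1,2$.

\emph{Step 1: the function $\psi$.} On $(0,D)$, the function $F(t)=\sqrt\lambda\,J_{\nu+1}(\sqrt\lambda t)/J_\nu(\sqrt\lambda t)$ satisfies
\begin{equation}\label{F}
F'+\frac{N-1}tF=\lambda+F^2,\qquad F(t)\ge\frac{\lambda t}N.
\end{equation}
The equation is Bessel's equation for $t^{-\nu}J_\nu(\sqrt\lambda t)$ in Riccati form. The inequality follows by integrating $(t^{N-1}F)'\ge\lambda t^{N-1}$.

On $(0,D^n/n)\times(0,\infty)^2$, introduce $\ell\in(0,D)$ and $\theta>0$ by
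\[
\chi_0=\frac{\ell^n}n,\qquad\chi_1=\frac{\theta\,\ell^{n-1}}{n-1}.
\]
Define
\[
\psi=b^2\chi_2+F(\ell)\,\ell^{n-1}e(\theta)-\lambda\chi_0,\qquad e(\theta)=\begin{cases}\frac Nn+\frac{2b}n\,\theta^{\frac n{n-1}},&\theta\le1,\\[2pt]\theta^{\frac{2b}{n-1}},&\theta\ge1.\end{cases}
\]
The function $e$ is of class $C^1$. Writing $F=F(\ell)$ and using \eqref{F}, we find
\[
\partial_2\psi=b^2,\qquad\partial_1\psi=2bAF,\qquad\partial_0\psi=eF^2+(e-1)\lambda+\big[2be-(n-1)\theta e'\big]\frac F\ell.
\]
Here $A=\theta^{1/(n-1)}$ for $\theta\le1$, and $A=e/\theta$ for $\theta\ge1$. For $\theta\ge1$ the bracket vanishes and $e\ge1$. For $\theta\le1$ it equals $N(1-e)\ge0$, and $NF/\ell\ge\lambda$. In both cases
\[
\partial_0\psi\ge eF^2.
\]
Thus $\psi$ is nondecreasing in each variable. Since $\psi\ge-\lambda\chi_0$, letting $\chi_0\to0$ shows that $\psi\ge0$.

\emph{Step 2: reduction to one variable.} Let $E$ be regular, and let $\ell,\theta$ correspond to $\chi(E)$. By \eqref{A2} and Lemma \ref{div} with $G\equiv1$,
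\[
\sigma(\partial E)\ge\ell^{n-1}\max\{1,\theta\}.
\]
Put $A_0=\min\{A,\sqrt e\}$ and $c=(\sqrt e-A_0)F\ge0$. Since $\phi_E^2\ge b^2\rho^{-2}+2bAF\rho^{-1}+eF^2$, we have
\[
\phi_E\ge\max\Big\{\frac b\rho+A_0F,\ \sqrt e\,F\Big\}=\sqrt e\,F+G(\rho),\qquad G(t)=\Big(\frac bt-c\Big)_+.
\]
Moreover, $G'+LG\ge b(n-2)t^{-2}-(n-1)c\,t^{-1}$ a.e., because equality holds where $G>0$ and the right side is nonpositive where $G=0$. Lemma \ref{div} now gives
\[
\int_{\partial E}\phi_E\diff\sigma\ge b(n-2)\chi_2+F\ell^{n-1}\big[\sqrt e\,(1-\theta)_++A_0\theta\big].
\]
The right side of \eqref{setric} equals $b(n-2)\chi_2+F\ell^{n-1}e$. It therefore remains to prove that
\begin{equation}\label{last}
\sqrt e\,(1-\theta)_++A_0\theta\ge e.
\end{equation}

\emph{Step 3: proof of \eqref{last}.} If $\theta\ge1$, then $A\theta=e$ and $\sqrt e\,\theta\ge\theta\ge e$, so \eqref{last} holds. If $\theta<1$ and $A_0=\sqrt e$, then \eqref{last} reads $\sqrt e\ge e$, which holds since $e\le1$.

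In the remaining case, $A_0=z:=\theta^{1/(n-1)}<1$. Put $I_j=\int_z^1\xi^j\diff\xi$ and $\kappa=N/(n-1)\le1$. Then $e=z^n+NI_{n-1}$, and \eqref{last} becomes
\[
\sqrt e\ge\kappa\,\frac{I_{n-1}}{I_{n-2}}.
\]
We have $e\ge\kappa^2(z^n+(n-1)I_{n-1})=\kappa^2(1-I_{n-1})$. By the Cauchy--Schwarz inequality, $I_{n-1}^2\le I_nI_{n-2}$. So it is enough to show that
\[
I_{n-2}-I_n-I_{n-1}I_{n-2}\ge0.
\]
The left side vanishes at $z=1$, and its derivative in $z$ is $z^{n-2}\big(zI_{n-2}+I_{n-1}-(1-z^2)\big)$. This is nonpositive, since $zI_{n-2}\le I_{n-1}\le I_1=(1-z^2)/2$. Thus \eqref{last} holds, and \eqref{eq:main3} follows.

\emph{Step 4: sharpness.} On the Euclidean unit ball the constant $j_{\nu,1}^2$ is optimal, as one sees by truncating $|x|^{-(n-2)/2}J_\nu(j_{\nu,1}|x|)$ logarithmically near the origin; cf.\ \cite{BV,KS}. Transplant an almost optimal test function to the ball $\{\rho<\varepsilon\}$ by normal coordinates and scaling, and let $\varepsilon\to0$.
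\end{proof}

\section{Applications II: Caffarelli--Kohn--Nirenberg inequalities}\label{s5}

Sharp inequalities from the family of Caffarelli, Kohn and Nirenberg \cite{CKN} were obtained on Cartan--Hadamard manifolds by Krist\'aly \cite{Kr}, by Nguyen \cite{Ng}, and in \cite[\S5.2]{KKPZ}. They concern interpolation inequalities that follow from an integration by parts along rays. Theorem \ref{main2} gives the Sobolev-type members of the family, for which the radial derivative does not suffice.

\begin{theorem}
Let $(M,g)$ be an $n$-dimensional Cartan--Hadamard manifold and $x_0\in M$. Let
\[
1<p<n,\qquad0\le a<\frac{n-p}p,\qquad a\le b\le a+1,\qquad q=\frac{np}{n-p(1+a-b)}.
\]
Put $s=(b-a)q$ and $\alpha=1-\frac{ap}{n-p}$. Then for every $\Lambda\in[0,(\frac{n-p}p)^p)$ and $u\in C_0^\infty(M)$,
\[
\int_M\frac{|\nabla_gu|^p}{d_{x_0}^{ap}}\diff v_g-\Lambda\alpha^p\int_M\frac{|u|^p}{d_{x_0}^{(a+1)p}}\diff v_g\ge\alpha^{p-1+\frac pq}S_{p,s}(\Lambda)\Big(\int_M\frac{|u|^q}{d_{x_0}^{bq}}\diff v_g\Big)^{p/q}.
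\]
The constant on the right is the best constant in $\R^n$, and it is sharp on $M$.
\end{theorem}

\begin{proof}
We have $0\le s\le p$ and $q=\frac{p(n-s)}{n-p}$. For $w(t)=t^{-ap}$, the function $\Theta$ of Theorem \ref{main2} is identically $\alpha$. This proves the inequality for $u\in C_0^\infty(M\setminus\{x_0\})$. Cutting off near $x_0$ at scale $\varepsilon$ changes the energy by $O(\varepsilon^{n-p-ap})$, so the inequality extends to $C_0^\infty(M)$.

The constant is sharp in $\R^n$ by Remark \ref{sharp}(a). The Euclidean inequality is invariant under dilations, so concentrating test functions at $x_0$ shows that it is sharp on $M$.
\end{proof}

\begin{remark}
The condition $a\ge0$ is equivalent to $\Theta\le1$. For $a<0$ the displayed inequality can fail already in $\R^n$: when $b=a$, concentration at a point other than $x_0$ rules out any constant larger than $S_{p,0}$. We do not know whether the best Euclidean constant is valid on all Cartan--Hadamard manifolds throughout the range $a<0$.
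\end{remark}

\end{document}
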